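# On the Worst-Case Capacity Loss of BICM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate that bit-interleaved coded modulation (BICM) gives up relative to the channel capacity is determined in the worst case over all memoryless channels, when the input alphabet, the labeling, the input distribution, and the number of bit levels are optimized. With independent nonuniform bits, the worst-case loss is exactly $\pi^2/6$ nat (2.37 bit) per symbol. The bound is achieved by a priority mapper that depends only on the input distribution, and it holds for every signal-to-noise ratio (SNR), dimension, and fading law. The worst case is also found in closed form for each value of the mutual information, of which BICM can always retain at least 35.5%. With dependent bits, the worst-case loss is exactly 1 nat. With uniform bits it is unbounded, and equals $\frac1e\ln M+O(\ln\ln M)$ for channels with $M$ inputs. A bounded loss with independent bits requires $M^{1-o(1)}$ bit levels, and the priority mapper uses $M-1$. The converse also gives the optimal BICM rate of large orthogonal alphabets at every SNR.

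## I. Introduction

Shannon's coding theorem [1] gives the highest rate of reliable transmission over a memoryless channel. The codes that approach it in practice are mostly binary, while most channels are not. In 1977, Imai and Hirakawa [2] connected the two by labeling the input symbols with bits and coding each bit level separately. No mutual information is lost if the levels are decoded in succession [3].

In bit-interleaved coded modulation (BICM), proposed by Zehavi [4] and analyzed by Caire *et al.* [5], the receiver instead ignores the dependence between the levels. Achievable rates are known for three versions of the scheme: uniform bits [5], [6], independent nonuniform bits [7], and dependent bits [8]. The basic question is how much of the capacity this simplification must cost.

Agrell and Alvarado [9] formalized the question by defining the *maximum BICM capacity*, in which the input alphabet, the labeling, and the input distribution are all optimized. They characterized the constellations that are first-order optimal at vanishing signal-to-noise ratio (SNR) [9], [10], and left the problem at general rates open. For a fixed one-dimensional alphabet, Gray codes are asymptotically optimal at high SNR [11]. Between these extremes, the evidence is mainly numerical. The loss is small for Gray-labeled amplitude modulation [8], [12] and substantial for large orthogonal alphabets [13]. To our knowledge, no bound on the loss that is independent of the channel and the alphabet size has been given.

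In this paper, we find the worst-case loss of all three versions over all memoryless channels. The number of bit levels is free, and several labels may share a symbol.

**Table I.** Worst-case loss of an optimized system, in nat/symbol.

| Bit levels | Worst-case loss | Result |
|---|---|---|
| Uniform, $M$ channel inputs | $\frac1e\ln M+O(\ln\ln M)$ | Theorem 12 |
| Independent, nonuniform | $\pi^2/6$ | Theorem 11 |
| Dependent | $1$ | Theorem 11 |

For independent bits, we also determine the worst case for every value of the mutual information (Theorem 10), solve the labeling problem for large orthogonal alphabets at every SNR (Theorem 8), and show that our number of bit levels is nearly the smallest possible (Theorem 13).

Our mapper is the classical stick-breaking representation of a distribution. Related ways of building a random variable from independent parts appear in rate splitting [14], where the parts are decoded successively, and in the Poisson constructions of Li and El Gamal [15] and Li [16]. What is new here is its rate under parallel decoding, together with the converses.

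## II. Preliminaries

### A. Notation Convention

Logarithms are natural, $t^+=\max\{t,0\}$, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is the relative entropy. For $t\ge0$, let
$$\phi(t)\triangleq t\ln t-t+1=(t-1)^2\int_0^1\frac{1-s}{1+s(t-1)}\,ds. \tag{1}$$
Hence $0\le\phi(t)\le(t-1)^2$, and $\phi(t)/(t-1)^2$ is decreasing.

The *total correlation* of a random vector $\mathbf B$ is $T(\mathbf B)\triangleq\sum_kH(B_k)-H(\mathbf B)$. It is the relative entropy between the joint distribution and the product of the marginals. It is therefore nonnegative, and it cannot increase when the components are processed separately.

### B. System Model

A memoryless channel $W$ assigns an output distribution $W_x$ to each input $x\in\mathcal X$. The alphabets are arbitrary. For a finitely supported input distribution $p$, we write $pW=\sum_xp_xW_x$ and
$$r(x,y)\triangleq\frac{dW_x}{d(pW)}(y),\qquad \imath(x;y)\triangleq\ln r(x,y),\qquad I(p,W)\triangleq\mathbb E[\imath(X;Y)].$$
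Note that $r(x,y)\le1/p_x$.

The capacity $\mathsf C$ is the supremum of $I(p,W)$ over the finitely supported $p$ that satisfy the input constraints, if there are any. This is the usual capacity for finite input alphabets and for power-constrained Gaussian and fading channels. A channel state known to the receiver is regarded as part of $Y$.

### C. Constellations and Achievable Rates

A *constellation* $\Omega$ consists of a random label $\mathbf B\in\{0,1\}^m$ and a mapper $\Phi:\{0,1\}^m\to\mathcal X$. The input is $X=\Phi(\mathbf B)$, and its distribution is denoted by $p$. As in [17, Sec. 6.2], $\Phi$ need not be one-to-one. The rate
$$\mathsf I_\Omega\triangleq\sum_{k=1}^mI(B_k;Y)-T(\mathbf B)=I(X;Y)-\Big[\sum_{k=1}^mH(B_k|Y)-H(\mathbf B|Y)\Big] \tag{2}$$
is achievable with bit-metric decoding [6]–[8]. For independent bits, $T(\mathbf B)=0$ and (2) is the BICM capacity of [5], [9]. All our converses concern the rate (2).

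We denote by $\mathsf C^{\rm U}$, $\mathsf C^{\rm BI}$, and $\mathsf C^{\rm DB}$ the suprema of (2) over constellations with independent uniform bits, independent bits, and arbitrary bits, respectively, subject to the input constraints. By (2),
$$\mathsf C^{\rm U}\le\mathsf C^{\rm BI}\le\mathsf C^{\rm DB}\le\mathsf C .$$
The supremum over constellations with independent bits and a prescribed input distribution $p$ is denoted by $\mathsf I^{\rm BI}(p,W)$.

Let $\bar P$ be the product of the marginals of $\mathbf B$, and define
$$\Lambda\triangleq\ln\frac{P_{\mathbf B}(\mathbf B)}{\bar P(\mathbf B)},\qquad \Sigma(y)\triangleq\sum_kD(P_{B_k|Y=y}\|P_{B_k}).$$
Then $\mathbb E[\Lambda]=T(\mathbf B)$ and $\mathbb E[\Sigma(Y)]=\sum_kI(B_k;Y)$. We use the following standard fact repeatedly.

**Lemma 1.** For any channel, any constellation, and almost every $y$,
$$\Sigma(y)\le D(P_{X|Y=y}\|p)+\mathbb E[\Lambda\mid Y=y].$$

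*Proof:* The right-hand side equals $D(P_{\mathbf B|Y=y}\|\bar P)$. It exceeds $\Sigma(y)$ by the total correlation of $P_{\mathbf B|Y=y}$. ∎

## III. Universal Constellations for BICM

### A. The Priority Mapper

Let $x_1,\dots,x_{m+1}$ be a list of symbols, possibly with repetitions, with positive weights $q_1,\dots,q_{m+1}$ that sum to one. Let the bits be independent with
$$\Pr\{B_k=1\}=\frac{q_k}{q_k+\dots+q_{m+1}},\qquad k=1,\dots,m.$$
The *priority mapper* transmits $x_J$, where $J$ is the position of the first one in $\mathbf B$, and $J=m+1$ if there is none. Then $\Pr\{J=k\}=q_k$. Every distribution on $M$ symbols can thus be generated with $M-1$ levels.

**Example 1 (Four equally likely symbols).** The bit probabilities are $1/4$, $1/3$, and $1/2$. The labels $1{*}{*}$, $01{*}$, $001$, and $000$ are mapped to $x_1,\dots,x_4$, where $*$ is an arbitrary bit.

### B. Lower Bounds on the BICM Capacity

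**Lemma 2.** If $B$ is a bit with $\Pr\{B=1\}=\alpha\in(0,1)$, then
$$I(B;Y)\ge D(P_{Y|B=1}\|P_Y)\,\ln\frac1{1-\alpha}.$$

*Proof:* Write $B$ as the logical OR of $d$ independent bits $B^{(i)}$, each equal to one with probability $\alpha_d=1-(1-\alpha)^{1/d}$, and let $Y$ depend on them only through $B$. Then $P_{Y|B^{(1)}=1}=P_{Y|B=1}$. By Lemma 1,
$$I(B;Y)\ge d\,I(B^{(1)};Y)\ge d\alpha_d\,D(P_{Y|B=1}\|P_Y).$$
Let $d\to\infty$. ∎

**Theorem 3 (Constant gap).** Every priority mapper, with the symbols in any order, satisfies on every channel
$$\mathsf I_\Omega\ge I(p,W)-\frac{\pi^2}6 .$$

*Proof:* Let $t_k=-\ln(q_{k+1}+\dots+q_{m+1})$, so that $t_0=0$ and $t_{m+1}=\infty$. Let $\xi(t)=x_k$ for $t_{k-1}\le t<t_k$. If $\Theta$ is exponential with unit mean, then $\xi(\Theta)$ has distribution $p$. Let $p^t$ be the distribution of $\xi(\min\{\Theta,t\})$.

Conditioning on $B_k=1$ changes the distribution of $J$ into that of $\min\{J,k\}$. Hence $P_{X|B_k=1}=p^t$ for all $t\in[t_{k-1},t_k)$. This interval has length $-\ln\Pr\{B_k=0\}$. Moreover, $p^t=p$ for $t\ge t_m$. Summing Lemma 2 over the levels gives
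$$\mathsf I_\Omega\ge\int_0^\infty D(p^tW\|pW)\,dt. \tag{3}$$

The density of $p^tW$ with respect to $pW$ is $f_t+\bar f_t$, where
$$f_t(y)=e^{-t}r(\xi(t),y),\qquad \bar f_t(y)=\int_0^tf_s(y)\,ds .$$
We use $(f+\bar f)\ln(f+\bar f)\ge f\ln f+\bar f\ln\bar f$ and take expectations under $pW$. The first term gives
$$\int_0^\infty\mathbb E[f_t\ln f_t]\,dt=\int_0^\infty e^{-t}\big(D(W_{\xi(t)}\|pW)-t\big)\,dt=I(p,W)-1 .$$
Since $\mathbb E[\bar f_t]=1-e^{-t}$, Jensen's inequality gives for the second term
$$\int_0^\infty\mathbb E[\bar f_t\ln\bar f_t]\,dt\ge\int_0^1\frac{v\ln v}{1-v}\,dv=1-\frac{\pi^2}6 .$$
Adding the two proves the theorem. ∎

Theorem 3 is empty at low rates. To obtain a bound that is sharp at all rates, define
$$F(z)\triangleq z-\frac{\pi^2}6+\kappa(z),\qquad \kappa(z)\triangleq e^{-z}\int_0^{e^z}\frac{\ln v}{v-1}\,dv. \tag{4}$$
We have $\kappa(z)=\int_0^1\beta(z+\ln u)\,du$, where $\beta(s)=s/(e^s-1)$ is positive, convex, and decreasing to zero. The same three properties therefore hold for $\kappa$. From $\kappa(0)=\pi^2/6$ and $\kappa'=\beta-\kappa$, it follows that $F$ is convex with $F(0)=0$ and $F'(0)=2-\pi^2/6\approx0.355$.

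**Theorem 4 (Lower bound at any rate).** For every channel and every finitely supported $p$,
$$\mathsf I^{\rm BI}(p,W)\ge\mathbb E[F(\imath(X;Y))]\ge F(I(p,W)).$$

*Proof:* Use a list that runs through the support of $p$ exactly $d$ times, giving each occurrence of $x$ the weight $p_x/d$. Substitute $u=e^{-t}$ in (3). On each interval $((i-1)/d,\,i/d]$ of values of $u$, the function $\xi$ equals $x$ on a fraction $p_x$ of the interval. Consequently, $p^t$ is within total variation $1/d$ of $u\delta_{\xi(t)}+(1-u)p$, where $\delta_x$ is the point mass at $x$.

The map $a\mapsto D(aW\|pW)$ is uniformly continuous on the distributions on the support of $p$, because $r$ is bounded. We restrict the integral to $u\ge u_0$, let $d\to\infty$, and then let $u_0\to0$. This gives
$$\mathsf I^{\rm BI}(p,W)\ge\int_0^1\sum_xp_x\,D\big(uW_x+(1-u)pW\,\big\|\,pW\big)\frac{du}u=\mathbb E_{p\times pW}[g(r)], \tag{5}$$
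where
$$g(r)\triangleq\int_0^1\phi(1+u(r-1))\frac{du}u=\int_1^r\frac{\phi(v)}{v-1}\,dv=rF(\ln r)+\Big(\frac{\pi^2}6-2\Big)(r-1). \tag{6}$$
The last step uses $\phi(v)/(v-1)=\ln v-1+\ln v/(v-1)$, and $rF(\ln r)$ is read as zero at $r=0$. Since $r$ is the density of the joint distribution with respect to $p\times pW$, the right-hand side of (5) equals $\mathbb E[F(\imath(X;Y))]$. Jensen's inequality completes the proof. ∎

**Corollary 5.** For every channel and every input constraint,
$$\mathsf C^{\rm BI}\ge F(\mathsf C)\ge\max\Big\{\mathsf C-\frac{\pi^2}6,\ \Big(2-\frac{\pi^2}6\Big)\mathsf C\Big\}.$$

**Example 2 (Gaussian channels).** For $N$-dimensional constellations in additive white Gaussian noise (AWGN), with $\mathsf{SNR}=E_{\rm s}/N_0$,
$$\mathsf C^{\rm BI}\ge\frac N2\ln\Big(1+\frac2N\mathsf{SNR}\Big)-\frac{\pi^2}6 .$$
The same gap applies with any fading and any number of antennas. For $N=1$ or $2$, numerical results with Gray labelings are much better than this bound. Its content is that the total loss does not grow with $N$.

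On these channels the mapper can be taken one-to-one, as in [9]. Indeed, coinciding symbols can be separated by arbitrarily small displacements, which change each $P_{Y|B_k}$ arbitrarily little in total variation.

### C. Dependent Bits

**Theorem 6 (One-hot labeling).** For every channel and every input constraint, $\mathsf C^{\rm DB}\ge\mathsf C-1$.

*Proof:* Use one bit $B_x=\mathbf 1\{X=x\}$ per symbol. If $c_x=\Pr\{X=x|Y\}$, the bracket in (2) is the expectation of $-\sum_x(1-c_x)\ln(1-c_x)$, which is at most $\sum_xc_x=1$. ∎

## IV. Optimal Constellations for Orthogonal Signaling

### A. Orthogonal Channels

Fix two distributions $V_1\ll V_0$ whose likelihood ratio $R=dV_1/dV_0$ has finite variance $\sigma^2$ under $V_0$. The *orthogonal channel* $W_M$ has inputs $1,\dots,M$ and output $(Y_1,\dots,Y_M)$. Given the input $x$, the components are independent, $Y_x$ has distribution $V_1$, and all others have distribution $V_0$.

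Let $\mathbb E_0$ and $\Pr_0$ refer to $V_0^M$. Under this measure, the variables $R_x=R(Y_x)$ are independent with mean one. An input distribution $a$ gives the output density $\rho_a=\sum_xa_xR_x$. With $\rho=\rho_p$ and $\epsilon=\max_xp_x$,
$$\mathbb E_0[(\rho_a-\rho)^2]=\sigma^2\|a-p\|^2,\qquad \mathbb E_0[(\rho-1)^2]\le\sigma^2\epsilon. \tag{7}$$
Since $I(p,W_M)=D(V_1\|V_0)-\mathbb E_0[\phi(\rho)]$, we have
$$D(V_1\|V_0)-\sigma^2\epsilon\le I(p,W_M)\le D(V_1\|V_0). \tag{8}$$

A special case is the *subset channel* with parameter $L\ge0$. Its output is a set that contains the input, and contains each other symbol independently with probability $e^{-L}$. Here $R\in\{0,e^L\}$ and $D(V_1\|V_0)=L$.

For $0\le u\le1$, define $\psi(u)\triangleq\mathbb E_0[\phi(1+u(R-1))]$. This function is continuous, $\psi(0)=\psi'(0)=0$, and for $u<1$,
$$0\le\psi''(u)=\mathbb E_0\Big[\frac{(R-1)^2}{1+u(R-1)}\Big]\le\frac{\sigma^2}{1-u}. \tag{9}$$

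### B. Upper Bounds for Arbitrary Labelings

The next lemma is the core of the converse. It says that only rare bits carry information over these channels, and that such a bit is useful only when it takes control of the transmitted symbol. No restriction is placed on $m$ or on the mapper.

**Lemma 7 (Structure of constellations).** Fix $V_0$ and $V_1$. Consider a sequence of constellations for the channels $W_M$, possibly with dependent bits, such that $\epsilon\to0$ and $\mathsf I_\Omega\ge0$. After inverting some bits, each constellation has a set $\mathcal K$ of levels and disjoint events $\mathcal E_k\subseteq\{B_k=1\}$, $k\in\mathcal K$, determined by $\mathbf B$, with the following property. If $\alpha_k=\Pr\{B_k=1\}$ and $u_k=\Pr\{\mathcal E_k|B_k=1\}$, then $\bar\alpha\triangleq\max_{k\in\mathcal K}\alpha_k\to0$ and
$$\sum_{k=1}^mI(B_k;Y)\le\sum_{k\in\mathcal K}\alpha_k\psi(u_k)+o(1). \tag{10}$$

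*Proof:* See Appendix A. ∎

**Theorem 8 (Optimality of the priority mapper).** Let $G\triangleq\mathbb E_{V_1}[F(\ln R)]$. Every sequence of constellations with independent bits and $\epsilon\to0$ satisfies $\limsup\mathsf I_\Omega\le G$. For uniform $p$,
$$\lim_{M\to\infty}\mathsf I^{\rm BI}(p,W_M)=G .$$

*Proof:* By (6), $G=\mathbb E_0[g(R)]=\int_0^1\psi(u)\,du/u$. For uniform $p$, the bound (5) equals $\mathbb E_0[\rho\,g(R_1/\rho)]$. Since $g\ge0$ and $\rho\to1$ in probability, Fatou's lemma shows that $G$ is asymptotically achievable.

For the converse, apply Lemma 7. Fix $s\in(0,1)$, and let $\mathcal S=\{k\in\mathcal K:u_k>s\}$ and $t=\sum_{\mathcal S}\alpha_k$. The events $\mathcal E_k$, $k\in\mathcal S$, are disjoint, and each requires some bit in $\mathcal S$ to be one. By independence,
$$\sum_{k\in\mathcal S}\alpha_ku_k\le\sum_{k\in\mathcal S}\alpha_k\prod_{i\in\mathcal S,\,i<k}(1-\alpha_i)\le e^{\bar\alpha}\int_0^te^{-v}dv\le1-e^{-t}+2\bar\alpha .$$
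The maximum of $1-e^{-t}-st$ over $t$ is $\phi(s)$, so $\sum_{\mathcal K}\alpha_k(u_k-s)^+\le\phi(s)+2\bar\alpha$. The same sum is also at most $(1-s)\sum_{\mathcal K}\alpha_ku_k\le1-s$.

Now use $\psi(u)=\int_0^1(u-s)^+\psi''(s)\,ds$ and $\phi(s)=\int_0^1(u-s)^+\,du/u$ to obtain
$$\sum_{k\in\mathcal K}\alpha_k\psi(u_k)\le\int_0^1\psi(u)\frac{du}u+\int_0^1\min\{2\bar\alpha,1-s\}\,\psi''(s)\,ds .$$
The last integral tends to zero by (9) and dominated convergence. ∎

**Example 3 (Orthogonal signals in AWGN).** Here $\ln R$ is Gaussian under $V_1$, with mean $\mathsf{SNR}$ and variance $2\,\mathsf{SNR}$. For equally likely signals and $M\to\infty$, the mutual information tends to $\mathsf{SNR}$. The best BICM rate tends to
$$\mathsf{SNR}-\frac{\pi^2}6+\mathbb E\big[\kappa\big(\mathsf{SNR}+\sqrt{2\,\mathsf{SNR}}\,Z\big)\big],$$
where $Z$ is standard Gaussian. With uniform bits, in contrast, $\mathcal K$ is eventually empty, and the rate tends to zero by (10).

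**Theorem 9 (Dependent bits).** On the subset channels with parameter $L$, every sequence of constellations with $\epsilon\to0$ satisfies
$$\limsup\mathsf I_\Omega\le L-1+3e^{-L/4}.$$

*Proof:* See Appendix B. ∎

## V. The Worst-Case Loss

### A. BICM with Probabilistic Shaping

**Theorem 10 (Worst case at a given rate).** For every $I>0$,
$$\inf\{\mathsf I^{\rm BI}(p,W):I(p,W)=I\}=F(I).$$

*Proof:* Theorem 4 gives one inequality. For the other, take the subset channel with $L>I$ and uniform $p$. By (8) and Theorem 8, $I(p,W_M)\to L$ and $\mathsf I^{\rm BI}(p,W_M)\to F(L)$. Erasing the output with a suitable probability reduces the mutual information to exactly $I$ and cannot increase the BICM rate. Let $L$ decrease to $I$. ∎

For instance, $F(\ln2)=\ln2-\pi^2/24$. Out of one bit of mutual information, BICM can therefore always retain about 0.407 bit, and in general no more.

**Theorem 11 (Worst-case gap to capacity).** Over all channels with finite capacity,
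$$\sup_W\big(\mathsf C-\mathsf C^{\rm BI}\big)=\frac{\pi^2}6,\qquad \sup_W\big(\mathsf C-\mathsf C^{\rm DB}\big)=1 .$$
Both suprema are approached by channels with finite alphabets and no input constraint.

*Proof:* The upper bounds are Corollary 5 and Theorem 6. For the lower bounds, we must prevent the transmitter from using only a small part of the alphabet.

Fix $L$ and $\theta\in(0,1)$. Let the channel be noiseless with probability $\theta$, and equal to the subset channel $W_M$ otherwise, with the choice known to the receiver. By (8) with uniform inputs,
$$\mathsf C\ge\theta\ln M+(1-\theta)L-o(1)\qquad(M\to\infty).$$
If $\mathsf I'_\Omega$ denotes the rate of $\Omega$ on $W_M$, then $\mathsf I_\Omega\le\theta H(X)+(1-\theta)\mathsf I'_\Omega$. Hence
$$\mathsf C-\mathsf I_\Omega\ge\theta\big(\ln M-H(X)\big)+(1-\theta)(L-\mathsf I'_\Omega)-o(1), \tag{11}$$
and the two main terms are nonnegative.

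For each $M$, choose $\Omega$ within $1/M$ of the optimum in the class considered. The left-hand side of (11) is then bounded, and so is $\ln M-H(X)$. Since $H(X)\le\ln2+(1-\epsilon)\ln M$, this forces $\epsilon\to0$.

Theorems 8 and 9 now show that the lower limits of the two gaps are at least $(1-\theta)(\pi^2/6-\kappa(L))$ and $(1-\theta)(1-3e^{-L/4})$, respectively. Let $\theta\to0$ and $L\to\infty$. ∎

### B. Uniform Bits and Short Labels

The priority mapper uses biased bits and many levels. The last two theorems show that a bounded loss with independent bits needs both.

**Theorem 12 (Uniform bits).** Over all channels with $M$ inputs and no input constraint,
$$\sup_W\big(\mathsf C-\mathsf C^{\rm U}\big)=\frac1e\ln M+O(\ln\ln M).$$

**Theorem 13 (Number of levels).** Let $M\ge3$, $m\ge1$, and $\mu\triangleq\ln(m\ln M)/\ln M\le1$. There is a channel with $M$ inputs on which every constellation with at most $m$ independent bits satisfies
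$$\mathsf C-\mathsf I_\Omega\ge(e^{\mu-1}-\mu)\ln M-11 .$$

*Proof:* Both theorems are proved in Appendix C. ∎

Since $e^{\mu-1}-\mu\ge(1-\mu)^2/e$ on $[0,1]$, a bounded loss requires $m\ge Me^{-O(\sqrt{\ln M})}$. Conventional labelings have $m=\log_2M$, and can lose $(1/e-o(1))\ln M$ even when their bit probabilities are optimized.

## VI. Conclusions

We determined the worst-case price of ignoring the dependence between bit levels at the receiver. With uniform bits, it is asymptotically the fraction $1/e$ of the uncoded rate $\ln M$. Probabilistic shaping reduces it to a universal constant, which is $\pi^2/6$ nat for independent bits and 1 nat for dependent bits. Both constants are guaranteed by labelings that depend on the channel only through the input distribution.

The results do not give the exact maximum BICM capacity of each individual channel. For $N$-dimensional constellations in AWGN, they bound the total loss by $\pi^2/6$ for all $N$. Whether the loss tends to this value as $N\to\infty$ remains open.

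## Appendix A: Proof of Lemma 7

We discard constant bits, and sums over $x$ run over the support of $p$. Put
$$\ell=\ln(1/\epsilon),\qquad\tau=\ell^{-1/4},\qquad\delta=\epsilon^{1/4}.$$
We may assume that $\tau\le1$, $\epsilon\le(\tau/e)^2$, and $\delta\le1/2$. Write $T=T(\mathbf B)$. Since $\mathbb E[e^{-\Lambda}]\le1$, we have $\mathbb E[\Lambda^+]\le T+1$.

For each pair $j=(k,b)$, let $\alpha_j=\Pr\{B_k=b\}$, let $a^j$ be the distribution of $X$ given $B_k=b$, and let $\rho_j=\rho_{a^j}$. Then
$$\Sigma=\sum_j\alpha_j\phi(\rho_j/\rho),\qquad\sum_kI(B_k;Y)=\mathbb E_0[\rho\Sigma]. \tag{12}$$

### A. The Information That the Bits Carry About Each Symbol

Define the nonnegative weights
$$w_{jx}\triangleq\frac{\alpha_j\,p_x\,\phi(a^j_x/p_x)}{\ln(1/p_x)} .$$
Lemma 1 for the noiseless channel gives $\sum_j\alpha_j\phi(a_x^j/p_x)\le\ln(1/p_x)+\mathbb E[\Lambda|X=x]$. Hence $\sum_jw_{jx}\le p_x+\mathbb E[\Lambda^+\mathbf 1\{X=x\}]/\ell$, and
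$$\sum_jw_{jx}\le\epsilon+\frac{T+1}\ell,\qquad\sum_{j,x}w_{jx}\le K\triangleq1+\frac{T+1}\ell. \tag{13}$$

For $c\ge\tau$, the assumption $\epsilon\le(\tau/e)^2$ gives
$$p_x\phi(c/p_x)\ge c\big(\ln(c/p_x)-1\big)\ge\frac c2\ln(1/p_x).$$
Let $A_j\triangleq\{x:a^j_x\ge\tau\}$. For $x\in A_j$, we apply this with $c=a_x^j$. For $x\notin A_j$, we apply it with $c=\tau$ and use the monotonicity of $\phi(t)/(t-1)^2$. The results are
$$\alpha_ja^j_x\le2w_{jx}\quad(x\in A_j),\qquad\alpha_j(a^j_x-p_x)^2\le2\tau w_{jx}\quad(x\notin A_j). \tag{14}$$
In both cases, $\alpha_j(a_x^j-p_x)^2\le2w_{jx}$.

### B. The Total Correlation Is Bounded

Let $\mathcal B=\{|\rho-1|>\delta\}$. By (7), $\Pr_0\{\mathcal B\}\le\sigma^2\sqrt\epsilon$. Lemma 1 and $-\rho\ln\rho\le1$ give
$$\rho\Sigma\le1+\sum_xp_xR_x\big(\ln R_x+\mathbb E[\Lambda^+|X=x]\big).$$
The variables $R_x$ have a fixed common distribution, under which $R$ and $R\ln R$ are integrable. Therefore,
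$$\mathbb E_0[\rho\Sigma\,\mathbf 1_{\mathcal B}]\le(T+1)\,o(1). \tag{15}$$

Outside $\mathcal B$, we have $\rho\,\phi(\rho_j/\rho)\le2(\rho_j-\rho)^2$. By (7), the pair $j$ contributes there at most $2\sigma^2\alpha_j\|a^j-p\|^2$ to (12). These contributions sum to at most $4\sigma^2K$. Since $\mathsf I_\Omega\ge0$,
$$T\le\sum_kI(B_k;Y)\le4\sigma^2+(T+1)\,o(1).$$
Thus $T$ is bounded, $K\to1$, and the right-hand side of (15) tends to zero.

### C. Only Rare Bits Contribute

By (14), the pairs with empty $A_j$ contribute at most $4\sigma^2\tau K=o(1)$ outside $\mathcal B$.

If $A_j$ is nonempty, then $\alpha_j\le\epsilon/\tau<1/2$, because $\alpha_ja^j_x\le p_x$. Each level therefore has at most one such pair. Let $\mathcal K$ be the set of levels that have one. We invert bits so that this pair is $(k,1)$, and denote it simply by $k$. Then $\bar\alpha\le\epsilon/\tau\to0$. With $v_k=\sum_{x\in A_k}a_x^k\ge\tau$, (14) gives
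$$\sum_{\mathcal K}\alpha_kv_k\le2K,\qquad\sum_{\mathcal K}\alpha_k\le2K/\tau. \tag{16}$$

Outside $\mathcal B$,
$$\rho\,\phi(\rho_k/\rho)=\phi(\rho_k)-\rho_k\ln\rho+\rho-1\le\phi(\rho_k)+2\delta\rho_k+\delta .$$
The pair $k$ thus contributes at most $\alpha_k(\mathbb E_0[\phi(\rho_k)]+3\delta)$. Write $\rho_k=S+Z$, where
$$S=1+\sum_{x\in A_k}a_x^k(R_x-1),\qquad Z=\sum_{x\notin A_k}a_x^k(R_x-1).$$
The variable $S$ is a convex combination of the variables $1+v_k(R_x-1)$, so $\mathbb E_0[\phi(S)]\le\psi(v_k)$ and $S\ge1-v_k$. The variable $Z$ is independent of $S$, with mean zero and variance $\sigma^2c_k$, where
$$c_k=\sum_{x\notin A_k}(a_x^k)^2\le\tau(1-v_k).$$
If $v_k=1$, then $Z=0$. Otherwise we use
$$\phi(S+Z)=\phi(S)+Z\ln S+S\phi(1+Z/S)\le\phi(S)+Z\ln S+\frac{Z^2}{1-v_k}$$
and $c_k/(1-v_k)\le c_k+\tau v_k$. In both cases,
$$\mathbb E_0[\phi(\rho_k)]\le\psi(v_k)+\sigma^2(c_k+\tau v_k).$$
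Since $c_k\le2\sum_{x\notin A_k}(a_x^k-p_x)^2+2\epsilon$, (14) and (16) give $\sum_{\mathcal K}\alpha_kc_k\le4\tau K+4\epsilon K/\tau$. As $\tau$, $\epsilon/\tau$, and $\delta/\tau$ all tend to zero,
$$\sum_{k=1}^mI(B_k;Y)\le\sum_{\mathcal K}\alpha_k\psi(v_k)+o(1). \tag{17}$$

### D. Construction of Disjoint Events

Let $N_x=\sum_{k\in\mathcal K:\,x\in A_k}B_k$, and let $\mu_x$ be its mean. By (14), $\mu_x\le(2/\tau)\sum_jw_{jx}$. By (13),
$$\sum_x\mu_x^2\le\eta\triangleq\frac{4K}{\tau^2}\Big(\epsilon+\frac{T+1}\ell\Big)\to0 .$$
Under $\bar P$, the probability that $N_x=i$ is at most $\mu_x^i/i!$. Choose $\lambda$ with $e^\lambda=\eta^{-1/2}$, so that $\mu_xe^\lambda\le1$. Regarding $N_X$ as a function of $\mathbf B$,
$$\mathbb E_{\bar P}\big[e^{\lambda(N_X-1)^+}\big]\le1+\sum_x\sum_{i\ge2}\frac{e^{\lambda(i-1)}\mu_x^i}{i!}\le1+\sqrt\eta .$$
The Donsker–Varadhan inequality $\mathbb E_P[f]\le D(P\|\bar P)+\ln\mathbb E_{\bar P}[e^f]$ yields
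$$\mathbb E[(N_X-1)^+]\le(T+\sqrt\eta)/\lambda\to0 .$$

Let $\mathcal E_k$ be the event that $k$ is the smallest level in $\mathcal K$ with $B_k=1$ and $X\in A_k$. These events are disjoint, $u_k\le v_k$, and
$$\sum_{\mathcal K}\alpha_k(v_k-u_k)=\mathbb E[(N_X-1)^+]\to0 .$$
By (9), $\psi'(s)\le-\sigma^2\ln(1-s)\le\sigma^2s/\sqrt{1-s}$. Hence $\psi(v)-\psi(u)\le2\sigma^2v\sqrt{v-u}$ for $u\le v$. The Cauchy–Schwarz inequality and (16) give
$$\sum_{\mathcal K}\alpha_k\big(\psi(v_k)-\psi(u_k)\big)\le2\sigma^2\Big(2K\sum_{\mathcal K}\alpha_k(v_k-u_k)\Big)^{1/2}\to0 .$$
Together with (17), this proves (10). ∎

## Appendix B: Proof of Theorem 9

The claimed bound is positive, so we may assume $\mathsf I_\Omega\ge0$ and apply Lemma 7. With $z=e^{-L}(1-u)$, direct calculation and $\ln(1+t)\le\sqrt t$ give
$$\psi(u)=uL-h(u)+u\ln\Big(1+\frac zu\Big)+z\ln\Big(1+\frac uz\Big)\le uL-h(u)+2\sqrt{ue^{-L}} .$$
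For $u\ge e^{-L/2}$, the last term is at most $2ue^{-L/4}$. For $u<e^{-L/2}$, we use that $\psi(u)/u$ is nondecreasing and that $h(u)\ge-u\ln u$, which gives $\psi(u)\le u(L/2+2e^{-L/4})$.

Let $\mathcal K'=\{k\in\mathcal K:u_k\ge e^{-L/2}\}$, $s_k=\alpha_ku_k$, and $s=\sum_{\mathcal K'}s_k$. Since $\sum_{\mathcal K}s_k\le1$, (2) and (10) give
$$\mathsf I_\Omega\le sL+(1-s)\frac L2+2e^{-L/4}-\Big[T(\mathbf B)+\sum_{\mathcal K'}\alpha_kh(u_k)\Big]+o(1). \tag{18}$$

Let $U_k$ be the indicator of $\mathcal E_k$ for $k\in\mathcal K'$, and zero for all other $k$. Since $\mathbf U$ is a function of $\mathbf B$, the bracket in (18) is the total correlation of the $m$ pairs $(B_k,U_k)$. It is therefore at least $T(\mathbf U)$. At most one $U_k$ is nonzero, so
$$T(\mathbf U)=-\sum_{\mathcal K'}(1-s_k)\ln(1-s_k)+(1-s)\ln(1-s)\ge s-\bar\alpha+(1-s)\ln(1-s).$$
With $t=1-s$, (18) becomes
$$\mathsf I_\Omega\le L-1+2e^{-L/4}+t\,(1-L/2-\ln t)+o(1).$$
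The term in $t$ is at most $e^{-L/2}\le e^{-L/4}$. ∎

## Appendix C: Proofs of Theorems 12 and 13

Let $n=\ln M$ and $\jmath=\ln(1/p_X)$. Since $(\ln t)^+\le t$, every input distribution satisfies
$$\mathbb E[(\jmath-n)^+]\le\mathbb E\Big[\frac1{Mp_X}\Big]\le1. \tag{19}$$

### A. Achievability for Uniform Bits

We use Shannon's threshold decoder [18]. Assume $n\ge2$, and let $p$ achieve capacity. For $\ln(2n)\le\gamma\le n$, take $m=\lfloor(\gamma-\ln n)/\ln2\rfloor$ uniform bits, and draw the $2^m$ values of $\Phi$ independently from $p$. Say that a label $\mathbf b$ passes if $\imath(\Phi(\mathbf b);Y)>\gamma$, with $\imath$ computed from $p$.

The transmitted label passes with probability $\Pr\{\imath>\gamma\}$. By Markov's inequality, some other label passes with probability at most $2^me^{-\gamma}\le1/n$. Hence a unique label passes with probability at least $\Pr\{\imath>\gamma\}-1/n$. The event that a unique label passes and its $k$th bit is wrong has probability at most $1/n$. Conditioning on the indicator of this event gives
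$$I(B_k;Y|\Phi)\ge\big(\Pr\{\imath>\gamma\}-1/n\big)\ln2-h(1/n).$$
Summing over $k$ and choosing the best $\Phi$, we obtain
$$\gamma\Pr\{\imath>\gamma\}\le A\triangleq\mathsf C^{\rm U}+c\ln n$$
for an absolute constant $c\ge2$. This also holds trivially for $0<\gamma<\ln(2n)$.

If $A\ge n$, then $\mathsf C\le A$. Otherwise, $\imath\le\jmath$ and (19) give
$$\mathsf C\le\int_0^n\min\{1,A/\gamma\}\,d\gamma+1=A+A\ln(n/A)+1\le A+\frac ne+1 .$$
This is the upper bound in Theorem 12.

### B. A Bound for the Subset Channel

Consider a constellation with independent bits. Put $\nu=n$ if the bits are uniform (Theorem 12), and $\nu=m$ if there are at most $m$ of them (Theorem 13). Let $\omega=\ln(\nu n)$. We show that on the subset channel with $0\le L\le n$,
$$\mathsf I_\Omega\le\mathbb E[\jmath\,\mathbf 1\{\jmath\le L+\omega\}]+9. \tag{20}$$

Call $x$ *light* if $p_x<\vartheta\triangleq e^{-L-\omega}$. Replace the output by $X$ itself when $X$ is not light, and by the light members of the output set when $X$ is light. The original output can be simulated from the new one, so the rate does not decrease. By Lemma 1, outputs of the first kind contribute at most the expectation in (20).

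Outputs of the second kind contribute $\mathbb E_0[\rho\Sigma]$ as in (12), where the sums that define $\rho$ and $\rho_j$ now run over light symbols only. Let $w=\mathbb E_0[\rho]$ be the probability that $X$ is light, and let $w_j=\mathbb E_0[\rho_j]$. Lemma 1 gives $\Sigma\le\ln(e^L/\rho)$, and hence $\rho\Sigma\le n\rho+1$. If $w\le1/n$, the contribution is at most 2, so assume $w>1/n$.

The variance of $\rho$ is at most $e^L\vartheta w\le w/n$. Thus $\Pr_0\{\rho<w/2\}\le4/(nw)$, and this event contributes at most 3. By (1), its complement contributes at most
$$\frac2w\Big[\sum_j\alpha_j(w_j-w)^2+e^L\Gamma\Big],\qquad\Gamma\triangleq\sum_{x\text{ light}}\sum_j\alpha_j(a_x^j-p_x)^2. \tag{21}$$
The first sum is at most $w$. This is Bessel's inequality for the indicator that $X$ is light, since the centered bits are orthogonal.

Next, $\Gamma\le2\nu\vartheta$ in both cases. With at most $m$ levels, we bound each variance by the second moment and use $\alpha_ja_x^j\le p_x<\vartheta$, which gives $\Gamma\le\sum_j\sum_x\vartheta a_x^j\le2m\vartheta$. With uniform bits, Pinsker's inequality and Lemma 1 give, as in the entropic proof of Chang's inequality [19],
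$$\sum_j\alpha_j(a_x^j-p_x)^2=p_x^2\sum_k\big(2\Pr\{B_k=1|X=x\}-1\big)^2\le2p_x^2\ln(1/p_x),$$
so that $\Gamma\le2\vartheta H(X)\le2n\vartheta$.

Therefore $e^L\Gamma\le2/n\le2w$, and (21) is at most 6. This proves (20).

### C. The Worst-Case Channel

Let $\mu=\omega/n\in[0,1]$ and $a=e^{\mu-1}\ge\mu$. We use a subset channel whose parameter $L$ is random, independent of the input, and known to the receiver. With $U$ uniform on $(0,1)$, let
$$L=\begin{cases}n,&U\le a,\\ n(a/U-\mu),&U>a.\end{cases}$$
This is a shifted version of the equal-revenue distribution of auction theory. It satisfies $0\le L\le n$ and $\mathbb E[L]=n(2a-\mu)$.

For uniform inputs and a given $L$, we have $H(X|Y)\le\ln(1+Me^{-L})\le n-L+\ln2$. Hence
$$\mathsf C\ge n(2a-\mu)-\ln2 .$$
On the other hand, $\Pr\{L+\omega\ge t\}$ is at most $na/t$ for $0<t\le n$, and at most $a$ for $t>n$. Thus $t\Pr\{L+\omega\ge t\}\le na+(t-n)^+$. Averaging (20) over $L$ and using (19) gives $\mathsf I_\Omega\le na+10$. It follows that
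$$\mathsf C-\mathsf I_\Omega\ge n(e^{\mu-1}-\mu)-11 .$$
For $\nu=m$, this is Theorem 13. For $\nu=n$, the right-hand side is at least $n/e-2\ln n-11$, which completes the proof of Theorem 12. ∎
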